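\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Totally integrable magnetic billiards]
{Totally integrable magnetic billiards in arbitrary analytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a weak constant magnetic field only the disc is a totally integrable billiard table. We prove that for variable fields total integrability puts no restriction on the shape. Every domain with analytic boundary on an analytic surface, convex or not, carries a smooth field, differing from a large constant by a bounded function, for which the whole phase cylinder is foliated by invariant curves. This confirms an expectation of Bialy and Mironov. We also prove that every analytic table of positive curvature becomes integrable near the boundary in an arbitrarily small field.
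\end{abstract}

\maketitle

\section{Introduction and the results}

Let $S$ be an oriented real analytic Riemannian surface, for example the plane, the sphere or the hyperbolic plane. Let $U\subset S$ be a compact domain bounded by a simple closed regular analytic curve $\gamma$. We write $k$ for the geodesic curvature of $\gamma$ with respect to the inner normal; it may change sign. A magnetic field is a smooth function $\beta$ on $U$. The ball travels at unit speed along a curve whose geodesic curvature at each point equals $\beta$, and is reflected elastically by $\gamma$. A collision is described by the arc-length $x\in\mathbf R/P\mathbf Z$ and the angle $\phi\in(0,\pi)$ between $\gamma$ and the outgoing velocity. The billiard map $T$ takes a point of the phase cylinder $\Omega=\gamma\times(0,\pi)$ to the next collision. We use the following notion from \cite{B}.

\begin{definition}
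The billiard is totally integrable if every point of $\Omega$ lies on a closed non-contractible $T$-invariant curve.
\end{definition}

Which magnetic billiards are integrable has been asked since the work of Robnik and Berry \cite{RB}. Without a field, a totally integrable convex table in the plane is a disc \cite{B1}. Bialy \cite{B} proved the same on surfaces of constant curvature for a constant field $0\le\beta<\min k$, and he asks in \cite{OP} about strong constant fields. Obstructions to integrals polynomial in the velocities were found in \cite{BM1, BM2, BMS, Bh}, again for constant fields. In their survey \cite[Section 7]{BM3}, Bialy and Mironov note that the circular billiard is the only known integrable example, and express the belief that non-constant fields give new ones.

Our main result says that they do, in every analytic domain.

\begin{theorem}\label{main}
For every $U$ as above there are $\epsilon_0,C>0$ with the following property. For each $\epsilon\in(0,\epsilon_0)$ there is a field $\beta\in C^\infty(U)$ with
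$$|\beta-1/\epsilon|\le C$$
whose billiard map is defined on all of $\Omega$ and is totally integrable. The invariant curves are graphs $\phi=\phi_a(x)$, $0<a<1$, which form an analytic foliation of $\Omega$.
\end{theorem}

The Larmor radius here is about $\epsilon$, and the field varies only by a fraction $O(\epsilon)$ of its size. On the boundary it equals $1/\epsilon-k$.

The same method applies to weak fields near the boundary of the phase cylinder. According to the recent preprints \cite{O1,O2}, a smooth planar table of positive curvature, with no field, which is integrable near the boundary is an ellipse. An arbitrarily small field destroys this rigidity.

\begin{theorem}\label{weak}
Let $k>0$, and let $\beta_0$ be a constant with $|\beta_0|<\min k$, possibly zero. For every $N$ there are smooth fields $\beta$, arbitrarily close to $\beta_0$ in $C^N(U)$, for which some annulus $0<\phi<\phi_*(x)$ is analytically foliated by $T$-invariant graphs.
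\end{theorem}

\begin{remark}
As for a strong constant field \cite{BK}, the map $T$ of Theorem \ref{main} is not a twist map. We do not know whether a weak variable field can make a non-circular table totally integrable: Theorem \ref{weak} treats one end of $\Omega$, and its annulus depends on the field. Our proofs use the analyticity of $\gamma$, and they do not decide the question of \cite{OP} on constant fields.
\end{remark}

\begin{remark}
We prescribe the invariant curves and recover the field layer by layer. For a straight wall this is the classical Abel inversion of Herglotz and Wiechert. That scattering data determine the boundary jet of a field is known from \cite{DPSU}; here we need the existence of a field with given data. Lemma \ref{data} is a version of the formal grazing invariants of Lazutkin \cite{L} and Marvizi--Melrose \cite{MM}, combined with Borel's lemma. The closest flexibility results known to us concern Zoll magnetic flows on closed surfaces \cite{ABB,BP} and use other methods.
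\end{remark}

\section{Caustics as coordinates}

Near $\gamma$ we use coordinates $(x,n)$, where $n$ is the distance to $\gamma$. The metric is $J^2dx^2+dn^2$, with $J$ analytic, $J(x,0)=1$ and $J_n(x,0)=-k(x)$. A unit vector is given by its angle $\theta$, measured from $\partial_x$ towards $\partial_n$. We direct $\gamma$ so that a positive field turns the velocity from $\partial_n$ towards $\partial_x$. (Reversing $\gamma$ replaces $\phi$ by $\pi-\phi$.) Put
$$n=\epsilon y,\qquad \beta=b/\epsilon,\qquad A(x,y)=-\int_0^y Jb\,dy .$$
Here and below $J$ and $J_n$ are evaluated at $(x,\epsilon y)$. The trajectories are the characteristics of the form
$$\alpha=p\,dx+\sin\theta\,dn,\qquad p=J\cos\theta+A,$$
on the unit tangent bundle. They satisfy
\begin{equation}\label{motion}
\dot x=\frac{\cos\theta}{J},\quad \dot n=\sin\theta,\quad
\dot\theta=-\frac{\omega}{\epsilon},\qquad
\omega=b-\epsilon\frac{J_n}{J}\cos\theta .
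\end{equation}

Consider first a straight wall with $J=b=1$. The quantity $\cos\theta-y=1-2a$ is conserved, and the trajectories with a given $a$ touch the caustic $y=2a$. If $y=2c$ and $q=\sin(\theta/2)$, then $a=c+q^2$.

We look for the same picture in general, with unknown caustics $y=Y(x,c)$. Through a point of the caustic $c$ there should pass two trajectories touching the caustic $a$, labelled by $q=\pm\sqrt{a-c}$. The derivative in $c$ at fixed $a$ is then
$$\mathcal T=\partial_c-\frac1{2q}\partial_q .$$

For a function $f=\sum f_jq^j$ we denote by $f(0)$ its value at $q=0$ and by $f^{\ev}$ its even part in $q$. We set
$$Df=\frac{f-f(0)}q,\qquad
\Lambda f=\tfrac12D^2(qf_q)=\sum_{j\ge0}\frac{j+2}2f_{j+2}\,q^j .$$
The unknown is $Z=(Y,w,m,u)$. The functions $Y,w$ depend on $(x,c)$, the functions $m,u$ depend on $(x,c,q)$, and $u$ is even in $q$. All are $P$-periodic in $x$. With $J=J(x,\epsilon Y)$ put
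$$L=\sqrt{J^2+w^2},\qquad z=\sqrt{m/L},$$
$$\Xi=\frac2L\Big(Jz\sqrt{1-q^2z^2}-wqz^2\Big),\qquad
R=-\frac{3u(0)}{2\Xi(0)} .$$
The system to be solved is
\begin{equation}\label{system}
\begin{aligned}
Y_c&=R, &\qquad m_c&=\Lambda m+D^2m-\tfrac\epsilon2\,\partial_xD(R\,\Xi),\\
w_c&=\epsilon R_x, & u_c&=\Lambda u+D^2\big(\tfrac32u+R\,\Xi^{\ev}\big),
\end{aligned}
\end{equation}
with initial data of the form
\begin{equation}\label{initial}
Y=w=0,\quad m=m^0(x,q^2),\quad u=u^0(q^2)\qquad\text{at } c=0 .
\end{equation}

Suppose we have an analytic solution with $R>0$, $m>0$ and $|qz|<1$ at real points. At the point $(x,Y(x,c))$ we define the field and a direction by
\begin{equation}\label{field}
b=\frac1J\left(\frac{2m(0)}R+\epsilon\frac{JJ_n}L-\epsilon\Big(\frac wL\Big)_x\right),
\end{equation}
$$\theta=\arctan\frac wJ+2\arcsin(qz).$$
The addition formulas give
\begin{equation}\label{W}
\sin\theta=\frac wL+q\,\Xi,\qquad W:=p+w\sin\theta=L+A-2q^2m .
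\end{equation}
Let $\Sigma_a$ be the surface formed by the unit vectors $(x,Y,\theta)$ with $c+q^2=a$. It is parametrized by $(x,q)$, and it is immersed since $R>0$ and $\theta_q\neq0$ at $q=0$.

\begin{lemma}\label{surface}
We have $w=\epsilon Y_x$ and
\begin{equation}\label{closed}
\mathcal TW=\epsilon(R\sin\theta)_x,\qquad \mathcal T(q^3u)=qR\,\Xi^{\ev}.
\end{equation}
The surface $\Sigma_a$ is tangent to the magnetic flow. It meets $y=0$ along the two curves $\theta=\pm\phi_a(x)$, where
\begin{equation}\label{curves}
\sin^2\frac{\phi_a(x)}2=a\,m^0(x,a).
\end{equation}
\end{lemma}

\begin{proof}
The difference $w-\epsilon Y_x$ does not depend on $c$, so it is zero. Put $K=\epsilon u_x+2(Dm)^{\ev}$. Since $D(\Lambda+D^2)=(\Lambda+\frac32D^2)D$, the system gives $K_c=(\Lambda+\frac32D^2)K$. By (\ref{initial}), $K=0$ at $c=0$. Hence $K\equiv0$ by analyticity.

By (\ref{W}), the difference of the two sides of the first identity in (\ref{closed}) is
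$$E=(L+A)_c-2q^2m_c+2m+qm_q-\epsilon(Rw/L+qR\,\Xi)_x .$$
The equation for $m$ says that $D^2E=0$. The coefficient of $q$ in $E$ is
$$3(Dm)(0)+\tfrac32\epsilon u_x(0)=\tfrac32K(0)=0 .$$
Finally $E(0)=0$ follows from (\ref{field}), because
$$L_c=\epsilon(JJ_nR+wR_x)/L,\qquad \partial_cA(x,Y)=-JRb .$$

The second identity in (\ref{closed}) states that the even function
$$q^2u_c-\tfrac12(3u+qu_q)-R\,\Xi^{\ev}$$
vanishes. It is annihilated by $D^2$ by the equation for $u$, and it is zero at $q=0$ by the definition of $R$.

The restriction of $\alpha$ to $\Sigma_a$ is $W\,dx+\epsilon R\sin\theta\,dc$. It is closed by (\ref{closed}). A plane on which $d\alpha$ vanishes contains the kernel of $d\alpha$, so $\Sigma_a$ is tangent to the flow. Formula (\ref{curves}) follows from (\ref{initial}).
\end{proof}

\begin{remark}\label{cross}
Suppose the solution is defined on the compact annulus $\Sigma_a\cap\{c\ge c_0\}$, and $\omega>0$ there. The velocity makes the angle $2\arcsin(qz)$ with the curve $c=\mathrm{const}$. So the flow enters the annulus through the circle $q=\sqrt{a-c_0}$ and exits through the circle $q=-\sqrt{a-c_0}$. Every trajectory crosses from one circle to the other, because $\theta$ decreases at a positive rate. For $c_0=0$, the reflection $\theta\mapsto-\theta$ takes the exit circle to the entrance circle. In this case the graph $\phi=\phi_a(x)$ is $T$-invariant.
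\end{remark}

\section{Solving up to the last caustic}

Put
$$h(q)=-8\int_0^q\tau^2\sqrt{1-\tau^2}\,d\tau,\qquad u_*=h/q^3,\qquad Z_*=(2c,0,1,u_*).$$
Since $3u_*+qu_*'=-8\sqrt{1-q^2}$, the function $Z_*$ solves (\ref{system}) for $\epsilon=0$. It has $\Xi=2\sqrt{1-q^2}$, $R=2$ and $b=1$, and it describes the straight wall.

In Sections 3--5 functions are holomorphic in $x$ in a strip $|\im x|<\sigma$. The width is independent of $\epsilon$ and will be decreased finitely many times. All data are real for real arguments.

The point of the next statement is that the data need not extend beyond the disc $|q|\le\rho_0$, and yet the solution exists for the full time $\rho_0^2$.

\begin{proposition}\label{solve}
There is an absolute integer $\nu$ with the following property. Let $0<\rho_0<1$ and $0\le c_0<1$. Suppose that data for (\ref{system}) at $c=c_0$ are holomorphic for $|q|<\rho_0$, are $C^\infty$ up to $|q|=\rho_0$, and differ from $Z_*$ by $O(\epsilon)$ in the $C^{\nu+2}$ norm. Then for small $\epsilon$ there is a solution $Z=Z_*+O(\epsilon)$, holomorphic for
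$$|q|^2+|c-c_0|<\rho_0^2 .$$
For real $x$ and $c$, the functions $Y,w,m(0),u(0)$ are $C^\infty$ up to $c=c_0+\rho_0^2$.
\end{proposition}

\begin{proof}
\emph{Step 1. Norms.} Let the data and $J$ be holomorphic for $|\im x|<3\sigma$. For a series $f=\sum f_{j\xi l}\,q^je^{i\xi x}(c-c_0)^l$, where $\xi\in\frac{2\pi}P\mathbf Z$, and for $0\le r<\rho_0^2$, put $\rho=\sqrt{\rho_0^2-r}$ and
$$\|f\|_r=\sum|f_{j\xi l}|\,(1+j)^\nu\rho^j\,r^l\,e^{\lambda\rho+\sigma(1+\rho)|\xi|},\qquad
[f]_r=\rho^{-2}\|f-f(0)\|_r .$$
The constants $\nu,\lambda\ge1$ are chosen in Step 3. For vectors we add the norms of the components. The norm is submultiplicative, and it is not increased by the substitutions $q\mapsto-q$ and $q\mapsto0$. Moreover
\begin{equation}\label{rules}
\begin{gathered}
\|Df\|_r\le\rho^{-1}\|f\|_r,\qquad \|D^2f\|_r\le[f]_r,\\
[f\tilde f]_r\le[f]_r\|\tilde f\|_r+\|f\|_r[\tilde f]_r .
\end{gathered}
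\end{equation}
Define
$$|f|_r=\frac\nu2\|D^2f\|_r+\frac14[f]_r+\frac{\lambda\|f\|_r+\sigma\|f_x\|_r}{2\rho},$$
and let $\mathcal X$, $\mathcal Y$ be the Banach spaces with norms
$$\|f\|_{\mathcal X}=\max\Big(\sup_r\|f\|_r,\int_0^{\rho_0^2}|f|_r\,dr\Big),\qquad
\|F\|_{\mathcal Y}=\int_0^{\rho_0^2}\|F\|_r\,dr .$$
Notice that $1/\rho$ is integrable in $r$, and that $\|f\|_0$ is the norm of the initial value.

\emph{Step 2. The linear estimate.} The formal solution of $f_c=\Lambda f+F$ satisfies
\begin{equation}\label{linear}
\|f\|_{\mathcal X}\le\|f\|_0+\|F\|_{\mathcal Y}.
\end{equation}
By the triangle inequality it is enough to check this when $F$ and the initial value are monomials. Then $f$ is a finite sum. The majorants $\bar f_{j\xi}(r)=\sum_l|f_{j\xi l}|r^l$ satisfy
$$\bar f_{j\xi}'\le\tfrac{j+2}2\,\bar f_{j+2,\xi}+\bar F_{j\xi}.$$
Differentiating the norm and using $\rho'=-1/(2\rho)$, we get
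$$\frac d{dr}\|f\|_r\le\|F\|_r-\frac{\lambda\|f\|_r+\sigma\|f_x\|_r}{2\rho}
-\sum_{j\ge1,\,\xi}d_j\,\bar f_{j\xi}\,\rho^{j-2}e^{\lambda\rho+\sigma(1+\rho)|\xi|},$$
where $d_j=\frac j2\big((j+1)^\nu-(j-1)^\nu\big)$. We have both $d_j\ge\nu(j-1)^\nu$ and $d_j\ge\frac12(j+1)^\nu$. Hence $\frac d{dr}\|f\|_r+|f|_r\le\|F\|_r$, which gives (\ref{linear}).

\emph{Step 3. Existence.} The system has the form
$$Z_c=\Lambda Z+F_0+D^2F_1+\epsilon\,\partial_x(F_2+DF_3).$$
Here the $F_i$ are holomorphic functions of $x$, $q$, $\epsilon Y$ and of the values of $w,m,u$ at $q,-q,0$. For $f=Z-Z_*$ it becomes
$$f_c=\Lambda f+\mathcal Lf+Q(f),$$
where $\mathcal L$ is the linearization of $F_0+D^2F_1$ at $Z_*$ for $\epsilon=0$.

The operator $\mathcal L$ is a finite sum of terms $e\hat f$ and $D^2(e\hat f)$. In each of them $\hat f$ is a component of $f$ taken at $q$, $-q$ or $0$, and $e(q)$ is a fixed function holomorphic for $|q|<1$. Since
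$$D^2(e\hat f)=e(0)D^2\hat f+D\big((De)\hat f\big),$$
we obtain
$$\|\mathcal Lf\|_r\le C_0\|D^2f\|_r+C_1\rho^{-1}\|f\|_r .$$
The constant $C_0$ is absolute, and $C_1$ depends on $\nu$ and $\rho_0$ but not on $\lambda$. Choose $\nu\ge4C_0$ and then $\lambda\ge4C_1$. Then $\|\mathcal Lf\|_r\le\frac12|f|_r$.

The remainder is $Q=Q_0+D^2Q_1+\epsilon\,\partial_x(F_2+DF_3)$. The $Q_i$ are convergent power series in $\epsilon$, $\epsilon c$ and the $\hat f$, and each monomial contains $\epsilon$ or at least two factors $\hat f$. The coefficients of these series, and of $F_2,F_3$, are holomorphic near $\{|\im x|\le2\sigma,\ |q|\le\rho_0\}$. For such a coefficient $e$, the quantities $\|e\|_r$, $\|e_x\|_r$ and $\rho[e]_r$ are bounded uniformly in $r$, with at most geometric growth in the degree. So (\ref{rules}) and the Leibniz rule for $\partial_x$ give, for small $\epsilon$ and $\|f\|_r$,
$$\|Q(f)\|_r\le C(\epsilon+\|f\|_r)\,|f|_r+C\epsilon/\rho .$$
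Thus $Q$ is a holomorphic map from a fixed ball of $\mathcal X$ to $\mathcal Y$, and
$$\|Q(f)\|_{\mathcal Y}\le C(\epsilon+\|f\|_{\mathcal X}^2).$$
By the Cauchy estimate, $\|Q'(f)\|=O(\sqrt\epsilon)$ on the ball $\|f\|_{\mathcal X}\le\sqrt\epsilon$.

The hypothesis on the data gives $\|f\|_0=O(\epsilon)$. By (\ref{linear}), the Picard map for $f_c-\Lambda f=\mathcal Lf+Q(f)$ takes this ball to itself and contracts it with constant $3/4$. Its fixed point has norm $O(\epsilon)$. The iteration keeps $Y,w$ independent of $q$, keeps $u$ even, and preserves reality.

\emph{Step 4. Smoothness.} Replace $\rho_0$ in the norms by $\rho_1\in[\rho_0/2,\rho_0)$. Step 3 applies with constants independent of $\rho_1$. It gives the same $f$, since the formal solution is unique. Every derivative $Z^{(i)}=\partial_c^iZ$ belongs to the new space $\mathcal X$, because $Z$ is holomorphic near the closure of the corresponding domain. The system is autonomous, so
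$$Z^{(i)}_c=\Lambda Z^{(i)}+(\mathcal L+Q'(f))Z^{(i)}+\dots,$$
where the dots stand for higher derivatives of $Q$ applied to $Z^{(1)},\dots,Z^{(i-1)}$. These derivatives are multilinear maps from $\mathcal X$ to $\mathcal Y$, bounded uniformly in $\rho_1$.

The initial value of $Z^{(i)}$ is computed from the system, and it is smooth up to $|q|=\rho_0$. Hence $\|Z^{(i)}\|_0$ is bounded uniformly in $\rho_1$. By (\ref{linear}) and induction on $i$,
$$\|Z^{(i)}\|_{\mathcal X}\le\tfrac34\|Z^{(i)}\|_{\mathcal X}+C_i$$
with $C_i$ independent of $\rho_1$. Letting $\rho_1\to\rho_0$, we see that each $Z^{(i)}$ is bounded on the set $q=0$, $|\im x|\le\sigma$, $|c-c_0|<\rho_0^2$. This proves the last assertion.
\end{proof}

\section{Trajectories grazing the boundary}

To fill the whole cylinder we need all $a\in(0,1)$. Proposition \ref{solve} does not apply with $\rho_0=1$, since $Z_*$ is singular at $q=\pm1$. The reason is geometric. A trajectory with $\phi$ close to $\pi$ is an almost complete Larmor circle. It grazes $\gamma$ in a region where the field is already determined by the short arcs with small $\phi$. In this section we choose the invariant curves so that the two ends of $\Omega$ agree.

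We take the data (\ref{initial}) with
\begin{equation}\label{choice}
m^0=1-(1-a)g(x,a),\qquad u=u_*,
\end{equation}
where $g$ is small and $g(x,0)=0$. Then (\ref{curves}) reads
\begin{equation}\label{W0}
\cos\phi_a=W_0(x,a):=1-2a+2a(1-a)g(x,a).
\end{equation}
At $c=q=0$ we have $m=1$ and $R=2$. So (\ref{field}) gives $b(x,0)=1-\epsilon k$, and the value of $\omega$ at $y=0$, $\theta=\pi$ is
$$\omega_0=1-2\epsilon k .$$

Fix $a$, and put $I=\epsilon^{-1}\int(\alpha-W_0(x,a)\,dx)$ along a trajectory. With $\theta$ as the independent variable, (\ref{motion}) gives
\begin{equation}\label{ode}
\begin{gathered}
\frac{dx}{d\theta}=-\frac{\epsilon\cos\theta}{J\omega},\qquad
\frac{dy}{d\theta}=-\frac{\sin\theta}{\omega},\\
\frac{dI}{d\theta}=-\frac1\omega\Big(\sin^2\theta+\frac{p-W_0}J\cos\theta\Big).
\end{gathered}
\end{equation}
These equations make sense for complex values and for $\epsilon=0$.

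Consider arcs which start at a boundary point $x_0$ with $\cos\theta=W_0(x_0,a)$ and end at $(x,n,\theta)$. Keep $a$ and the field fixed, and allow $g$ to vary. The first variation formula for $\int\alpha$ gives
\begin{equation}\label{variation}
\epsilon\,\delta I=(p-W_0)\,\delta x+\sin\theta\,\delta n-\int_{x_0}^x\delta W_0\,dx .
\end{equation}

Now let $a=1-t^2$, with $t$ small and of either sign. Start at $x_0$ with the angle
\begin{equation}\label{start}
\theta=\pi-2\arcsin\big(t\sqrt{1+ag(x_0,a)}\big),
\end{equation}
whose cosine is $W_0$, and follow (\ref{ode}) until $\theta=\pi$. Let $(x,y)$ be the end point, and define
$$G(x,t)=I-h(t).$$
By (\ref{variation}), the height $y$ of the end point is determined by
\begin{equation}\label{bottom}
A(x,y)-J(x,\epsilon y)=W_0(x,a)+\epsilon G_x(x,t).
\end{equation}
The Taylor series of $G$ in $t$ depends only on the Taylor series of $b$ at $y=0$ and of $g$ at $a=1$. It is therefore defined before any convergence is known.

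\begin{lemma}\label{data}
For every $N$ and all small $\epsilon$ there is a function $g$, holomorphic for $|a|<1$ and $C^\infty$ up to $|a|=1$, such that $g(x,0)=0$, $g=O(\epsilon)$ in $C^N$, and the Taylor series of $G$ in $t$ is even. Here $b$ is the field determined by (\ref{system}), (\ref{field}) and (\ref{choice}).
\end{lemma}

\begin{proof}
The system determines the Taylor series of $Z$ in $(c,q)$ recursively, and hence that of $b$ in $y$. Each coefficient of $b$ is a polynomial in $\epsilon$ and in the $x$-derivatives of finitely many Taylor coefficients of $J$ at $n=0$ and of $g$ at $a=0$.

Put $g_0=g(x,1)$. By (\ref{ode}) and (\ref{start}), each coefficient of $G$ is a polynomial in $\epsilon$, $\omega_0^{-1}$, $(1+g_0)^{\pm1/2}$ and the $x$-derivatives of finitely many Taylor coefficients of $J$ and $b$ at the boundary and of $g$ at $a=1$. So there are integers $1\le n_0<n_1<\dots$, independent of $\epsilon$ and $g$, with this property: the terms of order at least $n_j$ of $g$ at $a=0$ have no influence, through $b$, on the coefficients of $G$ up to order $2j+3$. We look for
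\begin{equation}\label{borel}
g=\sum_{j\ge0}g_j(x)\,(1-a)^j\,a^{n_j}\Big(\frac{1+a}2\Big)^{N_j}.
\end{equation}

On the arc defining $G$ we have $y=O(t^2)$. Hence $A_x$, $J_x$ and $\partial_xW_0$ are $O(t^2)$ there. The function $p-W_0$ vanishes at the start, and $\dot p=(A_x+J_x\cos\theta)\cos\theta/J$. It follows that $p-W_0=O(t^3)$ on the arc. So (\ref{ode}) gives
$$G=\frac83\Big(1-\frac{(1+g_0)^{3/2}}{\omega_0}\Big)t^3+O(t^4),$$
and we take $g_0=\omega_0^{2/3}-1$.

Suppose that the first $j\ge1$ terms of (\ref{borel}) have been chosen, and that the odd coefficients of $G$ vanish up to order $2j+1$. By the choice of $n_j$, we may regard the field as fixed when we add the next term. This term changes $W_0$ by $2g_jt^{2j+2}+O(t^{2j+4})$. By (\ref{ode}),
$$x-x_0=2\epsilon t\sqrt{1+g_0}/\omega_0+O(t^2).$$
So (\ref{variation}), with $\delta x=0$ and $\sin\theta=0$, shows that $G$ changes by
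$$-\frac{4\sqrt{1+g_0}}{\omega_0}\,g_j\,t^{2j+3}+O(t^{2j+4}).$$
A unique $g_j$ therefore cancels the coefficient of $t^{2j+3}$, and no lower coefficient is changed. By the form of the coefficients, all the $g_j$ are holomorphic in one strip, on which $J$ is holomorphic and $\omega_0$ is close to $1$. We take norms on a fixed smaller strip.

For $j\le2N$ put $N_j=0$. These $g_j$ are holomorphic in $\epsilon$ near $0$. They vanish at $\epsilon=0$, because for $\epsilon=0$ and $g=0$ we have $b=1$, $p=W_0$ and $I=h(t)$. Hence they are $O(\epsilon)$.

For $j>2N$ we choose $N_j$ after $g_j$ has been found. On the unit disc $|(1+a)/2|^2\le1-|1-a|^2/4$. So the $i$-th derivative of $(1-a)^j((1+a)/2)^{N_j}$ is $O(N_j^{\,i-j/2})$ there. Take $N_j$ so large that the $j$-th term of (\ref{borel}) has $C^i$ norm at most $\epsilon2^{-j}$ for all $i<j/2$. The series then converges with all its derivatives, and its sum is $O(\epsilon)$ in $C^N$. Each coefficient of $G$ is affected by finitely many terms only, so all the odd ones vanish.
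\end{proof}

Fix $g$ from Lemma \ref{data} with $N=2\nu+4$. Let $Z$ be the solution given by Proposition \ref{solve} for the data (\ref{choice}), with $c_0=0$ and $\rho_0^2=1/2$. Since $Y=2c+O(\epsilon)$, the field (\ref{field}) is holomorphic for $|y|<1/2$. In this region $b=1+O(\epsilon)$ and $A=-y+O(\epsilon)$.

\begin{lemma}\label{continue}
There is an absolute constant $c_1\in(0,1/4)$ such that the following holds for small $\epsilon$.

\emph{(i)} The restriction of $Z$ to $c=c_1$ extends to the disc $|q|^2\le1-c_1$, and it satisfies there the hypotheses of Proposition \ref{solve}.

\emph{(ii)} Let $1/2\le a<1$. The trajectories leaving the boundary with $\theta=\phi_a(x)$ rise monotonically in $y$ to the circle $c=c_1$, $q=\sqrt{a-c_1}$ of $\Sigma_a$. The trajectories through the circle $c=c_1$, $q=-\sqrt{a-c_1}$ descend monotonically and reach the boundary with $\theta=-\phi_a(x)$.
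\end{lemma}

\begin{proof}
For complex $q$ in the annulus $1/2\le|q|\le\sqrt{1-c_1}$ put
$$a=c_1+q^2,\qquad q_0=q\sqrt{1+c_1/q^2},\qquad t=\sqrt{1-a},$$
with principal roots. Then $q_0^2=a$ and $|a|\le1$. At a boundary point $x_0$ define the angle $\theta_0$, close to $2\arcsin q_0$, by
$$\cos(\theta_0/2)=t\sqrt{1+ag},\qquad \sin(\theta_0/2)=q_0\sqrt{m^0}.$$
These two formulas are consistent, and $\cos\theta_0=W_0$. Integrate (\ref{ode}) along the segment from $\theta_0$ to some $\theta_1$. We want to choose $(x_0,\theta_1)$ so that the arc ends at a given point $(x,Y(x,c_1))$.

For $\epsilon=0$, $b=1$, $g=0$ the arc is $x=x_0$, $y=\cos\theta-\cos\theta_0$, and the solution is $\theta_1=2\arcsin q$. The function $\arcsin$ is H\"older with exponent $1/2$ on the closed unit disc, so $|y|\le C\sqrt{c_1}$ along this arc. Fix $c_1$ so that this bound is less than $1/4$. The derivative of $y$ in $\theta_1$ is $-2q\sqrt{1-q^2}$, which is bounded away from zero on the annulus. Hence for small $\epsilon$ the implicit function theorem gives $(x_0,\theta_1)$, uniformly in $q$. Put
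$$V(x,q)=h(q_0)+I .$$
For $\epsilon=0$ we have $I=h(q)-h(q_0)$, so that $V=h(q)$.

\emph{Regularity of $V$.} The function $V$ is holomorphic inside the annulus. Away from the two points $q=\pm\sqrt{1-c_1}$, where $t=0$, all the ingredients are smooth in $q$ up to the boundary. Near these two points they are smooth in $t$, since
$$h(q_0)=\pm\big(h(1)-h(t)\big).$$
In these parameters $V$ is $C^\infty$, and $V-h(q)=O(\epsilon)$ in $C^N$.

We claim that the Taylor series of $V$ in $t$ is even. Near the point with sign $\pm$, the angle $\theta_0$ is given modulo $2\pi$ by (\ref{start}) with $\pm t$ in place of $t$. Deform the path of integration so that it passes through $\theta=\pm\pi$, and let $(x',y')$ be the corresponding point of the arc. Then
$$V=\pm h(1)+G(x',\pm t)+I',$$
where $I'$ is the integral over the rest of the arc. This remaining part depends only on $x'$, $y'$ and $a$. By (\ref{bottom}) and Lemma \ref{data}, $y'$ is a function of $(x',t)$ with even Taylor series in $t$. The same is then true of $x'$ as a function of $(x,t)$, and hence of $V$.

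Near $t=0$ the domain of $t$ is star-shaped with respect to $0$. If $f(t)$ has even Taylor series, then so does
$$\frac{f'(t)}t=\int_0^1f''(\tau t)\,d\tau .$$
Thus each derivative in $t^2=1-c_1-q^2$ is bounded by two derivatives in $t$. We conclude that $V$ is $C^\infty$ in $q$ on the closed annulus, and that $V-h=O(\epsilon)$ in $C^{\nu+2}$.

\emph{Proof of (i).} Let $x$ and $q$ be real, with $1/4<q^2<1/2-c_1$. By Lemma \ref{surface} our arc lies on $\Sigma_a$. On the two halves $\pm q>0$ of this surface consider
$$\Phi=h(\pm\sqrt a)+\int_0^cR\sin\theta\,dc,$$
the integral being taken at fixed $x$ and $a$. The first identity in (\ref{closed}) gives $\epsilon\,d\Phi=\alpha-W_0\,dx$. Hence $\Phi=V$ at $c=c_1$, and $W=W_0+\epsilon V_x$ there. The second identity in (\ref{closed}), together with (\ref{choice}), shows that the odd part of $\Phi$ in $q$ is $q^3u$. Therefore at $c=c_1$
\begin{equation}\label{extension}
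m=\frac{L+A-W_0-\epsilon V_x}{2q^2},\qquad u=\frac{V(x,q)-V(x,-q)}{2q^3}.
\end{equation}
By analyticity these formulas extend $m$ and $u$ to the whole disc. Since $L+A=1-2c_1+O(\epsilon)$, the extensions differ from $1$ and $u_*$ by $O(\epsilon)$ in $C^{\nu+2}$. This proves (i).

\emph{Proof of (ii).} For real $a\in[1/2,1)$ and $q=\pm\sqrt{a-c_1}$ the arcs are real. The angle $\pm\theta$ stays in $(0,\pi)$, so $y$ is monotone on them. The map $x\mapsto x_0$ is a diffeomorphism of the circle. By (\ref{variation}), the end of the arc satisfies $p+w\sin\theta=W_0+\epsilon V_x$. By (\ref{W}) and (\ref{extension}), the direction of $\Sigma_a$ at this point satisfies the same equation. Both angles are $O(\epsilon)$-close to $2\arcsin q$, where the equation is non-degenerate, so they coincide.
\end{proof}

\section{Strong fields}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{solve} to the data of Lemma \ref{continue}, with $c_0=c_1$ and $\rho_0^2=1-c_1$. The new solution coincides with $Z$ near $c=c_1$, $q=0$, because the two have the same Taylor series. So it continues $Z$ analytically, and the identities of Lemma \ref{surface} remain valid.

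Now $Y$ and $b$ are analytic for $0\le c<1$ and $C^\infty$ up to $c=1$. Also $Y_c=2+O(\epsilon)$ and $b=1+O(\epsilon)$. Hence $b$ is a smooth function on the closed collar $0\le y\le Y(x,1)$. Extend it smoothly to $U$, keeping $b=1+O(\epsilon)$, and put $\beta=b/\epsilon$. Then $|\beta-1/\epsilon|\le C$. Throughout the collar we have $\omega>0$, and both solutions satisfy $R>0$, $m>0$ and $|qz|<1$ at real points.

For $0<a<1/2$ the annulus $\Sigma_a\cap\{c\ge0\}$ lies in the domain of the first solution. By Remark \ref{cross}, the graph $\phi=\phi_a(x)$ is invariant.

For $1/2\le a<1$ the annulus $\Sigma_a\cap\{c\ge c_1\}$ lies in the domain of the second solution. A trajectory starting on the graph $\phi=\phi_a(x)$ enters this annulus, by Lemma \ref{continue}. It crosses the annulus, by Remark \ref{cross}. It then returns to the boundary with $\theta=-\phi_a(x)$, by Lemma \ref{continue} again. So this graph is invariant as well.

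Finally, (\ref{W0}) gives
$$W_0(x,0)=1,\qquad W_0(x,1)=-1,\qquad \partial_aW_0=-2+O(\epsilon).$$
Hence the graphs $\cos\phi=W_0(x,a)$, $0<a<1$, form an analytic foliation of $\Omega$. In particular $T$ is defined on all of $\Omega$. This proves the theorem.
\end{proof}

\section{Weak fields}

\begin{proof}[Proof of Theorem \ref{weak}]
In this section $\epsilon=1$, so that $y=n$ and $b=\beta$. We take the data (\ref{initial}) with
$$u^0=-\frac83,\qquad m^0=\sum_{j=0}^N\mu_j(x)\,a^j,\qquad \mu_0=(\beta_0+k)^{2/3},$$
where the $\mu_j$ are analytic. At $c=q=0$ we have $R=2\mu_0^{-1/2}$, and (\ref{field}) gives $b(x,0)=\mu_0^{3/2}-k=\beta_0$.

For local existence we use the theorem of Nirenberg and Nishida \cite{Nir,Nis}. Let $E_s$, $0<s\le1$, be a decreasing scale of Banach spaces, and let $Z_0\in E_1$. Suppose that for $s'<s$ the map $F$ is holomorphic from the ball $\|Z-Z_0\|_s<\delta$ to $E_{s'}$, with Lipschitz constant at most $C/(s-s')$, and that $\|F(Z_0)\|_{s'}\le C/(1-s')$. Then the problem $Z_c=F(Z)$, $Z(0)=Z_0$ has a solution holomorphic near $c=0$.

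Take for $E_s$ the bounded holomorphic functions on the set $|\im x|,|q|<(1+s)r_0$, with $r_0$ small. The operator $D$ is bounded on $E_s$, uniformly in $s$. The right hand side of (\ref{system}) contains one differentiation, applied to a holomorphic function of $Z$. So the hypotheses follow from the Cauchy estimates, and we obtain an analytic solution near $c=q=0$.

Next we choose $\mu_1,\dots,\mu_N$ so that
\begin{equation}\label{flat}
b=\beta_0+O(n^{N+1}).
\end{equation}
Give $q$ weight $1$ and $c$ weight $2$. Change one coefficient $\mu_j$, $j\ge1$, by a function $\delta\mu(x)$. The right hand side of (\ref{system}) lowers weights by at most $2$. Hence the changes of $m$ and $u$ begin with weight $2j$, and those of $Y$ and $w$ have weight at least $2j+2$. The parts $\delta m,\delta u$ of weight $2j$ satisfy
$$\delta m_c=(\Lambda+D^2)\,\delta m,\qquad
\delta u_c=(\Lambda+\tfrac32D^2)\,\delta u+\frac2{\mu_0}D^2\delta m,$$
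with $\delta m=\delta\mu\,q^{2j}$ and $\delta u=0$ at $c=0$. All coefficients in these equations are positive. So $\delta m(0)$ and $\delta u(0)$ are positive multiples of $\delta\mu\,c^j$. By (\ref{field}), the change of $b$ is
$$\tfrac32\mu_0^{1/2}\,\delta m(0)+\tfrac38\mu_0^{3/2}\,\delta u(0)+O(c^{j+1}).$$
Therefore the coefficient of $n^j$ in $b$ changes by $\delta\mu$ times a positive analytic function, and the lower coefficients do not change. This gives (\ref{flat}) by induction on $j$.

Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\beta=\beta_0+\chi(n/\eta)\,(b-\beta_0).$$
By (\ref{flat}), $\|\beta-\beta_0\|_{C^N}=O(\eta)$. For small $a$ the annulus $\Sigma_a\cap\{c\ge0\}$ lies over the collar $n\le\eta$, where $\beta=b$. On this annulus $\omega$ is close to $\beta_0+k>0$. By Remark \ref{cross}, the graphs (\ref{curves}) are invariant for all small $a>0$. Since $\mu_0>0$, they foliate an annulus $0<\phi<\phi_*(x)$.
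\end{proof}

\end{document}
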